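\documentclass[amssymb,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact infrared chiral anomaly at any temperature in two and four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the infrared chiral anomaly of the Schwinger model in closed form, at every temperature and to all orders in the background field. It is the part of the screening that survives when the photon coupling is sent to zero, and it is fixed by the values of the electric field at null infinity. Its leading term at high temperature is the two point anomaly of Das and Frenkel. The higher point anomalies reported by these authors cancel, and we prove that the Fermi-Dirac distribution is the only one for which this happens. We also show that the infrared anomaly occurs in $3+1$ dimensions in a magnetic field, where it is multiplied by the index of the transverse Dirac operator.
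\end{abstract}

\maketitle

An anomaly signals that a quantum field theory cannot be regularized without giving up one of its classical properties. For the chiral anomaly \cite{abj} the conflict is between gauge invariance and the conservation of the axial current, and it takes place at short distances. A heat bath leaves short distances untouched, so this anomaly is the same at all temperatures \cite{thermal}. (On a lattice its coefficient can depend on the ratio of the temperature to the cutoff \cite{huang}.) A massless theory, however, may also need to be regularized at long distances, and there the temperature does matter.

Das and Frenkel \cite{df1} pointed out that, for massless fermions in $1+1$ dimensions, an electric field which persists at infinity can make the divergence of the axial current depend on the temperature $T$. Using the effective action of \cite{dasilva} in the hard thermal loop limit, they found a term linear in $T$ in the two point function and in every higher even point function. They later summed this high temperature series and argued that internal photon lines do not correct it \cite{df2}. To our knowledge the problem has remained there. The anomaly has not been computed at general temperature. It has been extracted from products such as $p\,\delta(p)\,p^{-1}$, whose value depends on a prescription. Its existence in $3+1$ dimensions is a conjecture of \cite{df1}.

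In this letter we address all three points. We let the dynamical photon regulate the infrared behavior, which removes the need for a prescription, and we derive the complete anomaly at arbitrary temperature, Eq.~\eqref{main}. The result confirms the two point anomaly of \cite{df1} at high temperature. It differs from \cite{df1,df2} in two respects: an infrared term remains at $T=0$, and there are no higher point terms. We identify the contributions that cancel the latter and show that higher point anomalies do arise for every nonthermal distribution. Finally we establish the effect in $3+1$ dimensions, Eq.~\eqref{fourd}. As in \cite{df1}, the amplitudes are time ordered, with the background placed on the ``$+$'' branch of the closed time path. The other branch is restored in Eq.~\eqref{branches}.

We use coordinates $x^{\mu}=(t,z)$, $u=t-z$, $v=t+z$, so that $\Box=4\partial_{u}\partial_{v}$ and $d^{2}x=\frac12\,du\,dv$. The massless fermions couple to a background $A_{\mu}$ and to a quantized photon $a_{\mu}$,
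\begin{equation}
{\cal L}=\overline{\psi}\gamma^{\mu}\left(i\partial_{\mu}-eA_{\mu}-ga_{\mu}\right)\psi+\tfrac12 f^{2},\qquad f=\partial_{0}a_{1}-\partial_{1}a_{0},\qquad E=\partial_{0}A_{1}-\partial_{1}A_{0}.\label{L}
\end{equation}
The theory of \cite{df1} has $g=0$, and the full Schwinger model in an external field has $g=e$. The limit $g\to0$ can thus be read as the weak coupling limit of the full model at fixed $eE$. With $J_{5}^{\mu}=\overline{\psi}\gamma^{\mu}\gamma_{5}\psi$, so that $J_{5}^{0}=J^{1}$ and $J_{5}^{1}=J^{0}$, the quantity to be computed is
\begin{equation}
\partial_{\mu}\langle J_{5}^{\mu}(x)\rangle_{+},\qquad
\langle O\rangle_{+}=\frac1Z\Big\langle {\rm T}\,O\,e^{-ie\int d^{2}y\,A_{\mu}J^{\mu}}\Big\rangle_{\beta},\qquad \langle 1\rangle_{+}=1,\label{def}
\end{equation}
where $\beta=1/T$ and the time ordered product is defined gauge invariantly.

We take from the known solution of the model \cite{solution,sachs} that its currents are those of a free scalar field,
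\begin{equation}
J_{5}^{\mu}=\partial^{\mu}\phi,\qquad {\cal L}_{\phi}=\frac{\pi}{2}\left(\partial_{\mu}\phi\,\partial^{\mu}\phi-m^{2}\phi^{2}\right)+eE\phi,\qquad m^{2}=\frac{g^{2}}{\pi},\qquad f=-g\phi .\label{boson}
\end{equation}
This rests on the vanishing of fermion loops with more than two vertices. Because that is at variance with the thermal amplitudes used in \cite{df1,df2}, we shall verify it below in terms of the fermions. For a background of compact support, \eqref{boson} gives
\begin{equation}
{\cal A}_{m}(x)\equiv\partial_{\mu}\langle J_{5}^{\mu}(x)\rangle_{+}=\frac{e}{\pi}\,\Box\!\int\! d^{2}y\;G_{m}(x-y)E(y),\qquad
\tilde G_{m}(p)=\frac{1}{m^{2}-p^{2}-i0}+2\pi i\,n_{\rm B}(|p_{0}|)\,\delta(p^{2}-m^{2}),\label{Am}
\end{equation}
with $n_{\rm B}(\omega)=(e^{\beta\omega}-1)^{-1}$. This includes all orders in $g$ and in $E$.

The backgrounds we wish to treat need not vanish at infinity. We assume that $E(u,v)$ is smooth and bounded, that it has a limit at each end of every light ray, and that
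\begin{equation}
\sigma(u,v)=\partial_{u}\partial_{v}E
\end{equation}
decreases faster than any power, together with its derivatives. Such a field is the sum of a function of $u$, a function of $v$ and $\int_{-\infty}^{u}\int_{-\infty}^{v}\sigma$. Its four corner values $E(\pm\infty,\pm\infty)$, $E(\pm\infty,\mp\infty)$ are therefore independent of the order of the limits. The class contains constant fields and, after an arbitrarily small smearing, the examples of \cite{df1}. We define
\begin{align}
&\Delta_{R}(u)=E(u,\infty)-E(u,-\infty),\qquad \Delta_{L}(v)=E(\infty,v)-E(-\infty,v),\notag\\
&Q=\int du\,dv\,\sigma=\Delta_{R}(\infty)-\Delta_{R}(-\infty)=\Delta_{L}(\infty)-\Delta_{L}(-\infty).\label{jumps}
\end{align}

Consider first $m>0$, where the theory itself decides what \eqref{Am} means for these fields. Replace $E(x)$ by $\chi(\eta x)E(x)$, where $\chi$ is any smooth function of compact support with $\chi(0)=1$, and let $\eta\to0$. The Fourier transform of the switched field is a mollification of $\tilde E(p)$. It tends to $\tilde E$ as a distribution, and the convergence is locally uniform, with all derivatives, wherever $\tilde E$ is smooth. Since $p^{2}\tilde E=-4\tilde\sigma$ is smooth, $\tilde E$ is singular only on the light cone $p^{2}=0$. The propagator $\tilde G_{m}$ is singular only on the shell $p^{2}=m^{2}$. Every momentum therefore has a neighborhood in which one of the two factors is smooth. It follows that the product converges, as a distribution in $p$, to a limit independent of $\chi$, and that $p^{2}(\tilde G_{m}\tilde E)=\tilde G_{m}(p^{2}\tilde E)$. In coordinate space,
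\begin{equation}
{\cal A}_{m}(u,v)=\frac{2e}{\pi}\int du'dv'\;G_{m}(u-u',v-v')\,\sigma(u',v').\label{exactm}
\end{equation}
At $m=0$ the two singular sets coincide, which is the source of the ambiguous products mentioned above. The integral \eqref{exactm}, in contrast, converges absolutely, and we can follow it as $m\to0$.

To do so we write the propagator as
\begin{equation}
G_{m}(x)=\frac14\,\theta(uv)J_{0}(\xi)+iV+i\Theta_{m}(x),\qquad
\Theta_{m}(x)=\int\frac{dk}{2\pi\omega}\,n_{\rm B}(\omega)\cos\omega t\,\cos kz,\label{Gm}
\end{equation}
where $\omega=\sqrt{k^{2}+m^{2}}$, $\xi=m\sqrt{|uv|}$, and $V=K_{0}(\xi)/2\pi$ for $uv<0$, $V=-Y_{0}(\xi)/4$ for $uv>0$. Let $r=|t|+|z|$, so that $\xi\le mr$, and let $\gamma$ be Euler's constant. The functions $J_{0}(\xi)-1$ and $V+\frac{1}{2\pi}\ln(\xi e^{\gamma}/2)$ are continuous in $\xi$, vanish at $\xi=0$ and grow at most logarithmically. In the thermal part, the inequality $n_{\rm B}(\omega)\le T/\omega$ gives
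\begin{equation}
0\le\frac{n_{\rm B}(\omega)}{\omega}\left(1-\cos\omega t\cos kz\right)\le T\min\left(\frac{2}{k^{2}},\frac{r^{2}}{2}\right).
\end{equation}
The right hand side is integrable in $k$ and independent of $m$. Hence $0\le\Theta_{m}(0)-\Theta_{m}(x)\le 2Tr/\pi$, and by dominated convergence
\begin{equation}
\lim_{m\to0}\left[\Theta_{m}(0)-\Theta_{m}(x)\right]=\int_{0}^{\infty}\frac{dk}{2\pi k}\,n_{\rm B}(k)\,(2-\cos ku-\cos kv)=\frac{1}{4\pi}\ln\frac{\sinh\pi Tu\,\sinh\pi Tv}{\pi^{2}T^{2}uv}.
\end{equation}
In the last step we expanded $n_{\rm B}=\sum_{j\ge1}e^{-j\beta k}$, used $\int_{0}^{\infty}\frac{dk}{k}e^{-j\beta k}(1-\cos ku)=\frac12\ln(1+T^{2}u^{2}/j^{2})$, and recognized the product formula for $\sinh$. Now set
\begin{equation}
G_{0}(x)=\frac14\,\theta(uv)-\frac{i}{4\pi}\left[L(u)+L(v)\right],\qquad L(s)=\ln\left|\frac{\sinh\pi Ts}{\pi T}\right|,\qquad c_{m}=\Theta_{m}(0)-\frac{1}{2\pi}\ln\frac{me^{\gamma}}{2}.\label{G0}
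\end{equation}
We have shown that $G_{m}-ic_{m}-G_{0}$ tends to zero pointwise and is bounded, uniformly for small $m$, by a constant times $1+r$. Since $\sigma$ decreases rapidly, this remainder drops out of \eqref{exactm} in the limit. The step function in $G_{0}$ integrates $\sigma$ over the past and the future light cones of $x$. Each of the two logarithms depends on one variable only, and $\int dv\,\sigma=\Delta_{R}'(u)$, $\int du\,\sigma=\Delta_{L}'(v)$. We thus obtain
\begin{align}
{\cal A}_{m}={}&\frac{e}{2\pi}\sum_{\pm}\big[E(u,v)-E(u,\pm\infty)-E(\pm\infty,v)+E(\pm\infty,\pm\infty)\big]\notag\\
&-\frac{ie}{2\pi^{2}}\int ds\,L(s)\left[\Delta_{R}'(u-s)+\Delta_{L}'(v-s)\right]+\frac{2ie}{\pi}\,c_{m}Q+o(1).\label{asympt}
\end{align}

The constant $c_{m}$ diverges as $m\to0$. At $T=0$ it does so logarithmically. For $T>0$ the rescaling $k=mq$ gives $m\,c_{m}\to T\int\frac{dq}{2\pi(1+q^{2})}=T/2$, so that ${\cal A}_{m}\simeq ieTQ/\pi m$ when $Q\neq0$. The anomaly therefore has a finite limit if and only if $Q=0$. In that case each $\Delta$ rapidly approaches the same value at its two ends, and we may integrate by parts in \eqref{asympt}, with $L'(s)=\pi T\coth\pi Ts$, without surface terms. The limit ${\cal A}=\lim_{m\to0}{\cal A}_{m}$ is
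\begin{align}
{\cal A}(x)={}&\frac{e}{\pi}E(x)-\frac{e}{2\pi}\sum_{\pm}\big[E(u,\pm\infty)+E(\pm\infty,v)-E(\pm\infty,\pm\infty)\big]\notag\\
&-\frac{ieT}{2\pi}\int_{0}^{\infty}ds\,\coth(\pi Ts)\,\big[\Delta_{R}(u-s)-\Delta_{R}(u+s)+\Delta_{L}(v-s)-\Delta_{L}(v+s)\big].\label{main}
\end{align}
This is our main result. It holds for all $T\ge0$ and for any strength of the field. The first term is the usual ultraviolet anomaly. The rest is the infrared anomaly, which involves only the values of $E$ at null infinity.

To compare with \cite{df1}, suppose that $\Delta_{R}$ and $\Delta_{L}$ vanish at infinity. Writing $\coth\pi Ts=1+2/(e^{2\pi Ts}-1)$ and expanding the bracket about $s=0$ in the second term, we find that the last line of \eqref{main} equals
\begin{equation}
-\frac{ie}{2\pi}\left[T\int du'\,{\rm sgn}(u-u')\,\Delta_{R}(u')-\frac{\Delta_{R}'(u)}{6T}+O(T^{-3})\right]+(R,u\to L,v).\label{highT}
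\end{equation}
With $x^{\pm}=(t\pm z)/2$, and apart from an overall factor $ie$ in the normalization of the current, the term linear in $T$ is the two point anomaly of \cite{df1}. For the background $E=E_{1}\,{\rm sgn}(v)\,\delta(u)$ considered there, \eqref{main} gives
\begin{equation}
{\cal A}=\frac{e}{\pi}\left[E-iE_{1}T\coth\pi Tu\right],\label{example}
\end{equation}
with a principal value at $u=0$. (Smearing commutes with \eqref{exactm}, so this holds in the sense of distributions.) The form $T\,{\rm sgn}(u)$ of \cite{df1} is thus valid for $|u|\gg1/T$. Closer to the pulse it crosses over to $1/\pi u$, which survives at $T=0$. This vacuum term is not seen if, as in \cite{df1}, only the thermal parts of the diagrams are examined.

The temperature dependence can be checked against the fermion loop. In terms of $h(k)=\tanh(\beta k/2)$, the integral that was evaluated in \cite{df1} only at $p=0$ is
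\begin{equation}
I_{2}=\frac{(ie)^{2}}{4}\int dk\,\big[{\rm sgn}(k)\,{\rm sgn}(k+p)-h(k)h(k+p)\big]=(ie)^{2}\,|p|\,n_{\rm B}(|p|),
\end{equation}
where we used $1-h(k)h(k+p)=\coth(\beta p/2)\,[h(k+p)-h(k)]$. The same weight $|p|\,n_{\rm B}(|p|)$ follows for the current correlator from $\tilde G_{m}$ at $m=0$.

There is no conflict between \eqref{main} and the operator equation $\partial_{\mu}J_{5}^{\mu}=(eE+gf)/\pi$, which holds at every temperature. The infrared anomaly is the limit of $g\langle f\rangle_{+}/\pi$. A background that acts along an entire light ray builds up a screening field of order $1/g$, whose effect remains as $g\to0$. For a constant field, for instance, \eqref{main} gives ${\cal A}=0$, which is the familiar complete screening of the massless model \cite{screening}. The order of the limits is essential. If $m\to0$ is taken at fixed $\eta$, the field has no boundary values and only $eE/\pi$ is left.

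The photon mass is not the only regulator that leads to \eqref{main}. Put $g=0$ and, in the relation between $\phi$ and $E$, replace $G_{0}(x-y)$ by $G_{0}(x-y)\,w(\epsilon(x-y))$, with $w$ smooth and rapidly decreasing and $w(0)=1$. This preserves gauge invariance and translation invariance. The convolution now converges absolutely, $\Box$ can be moved onto $E$, and dominated convergence gives $\frac{2e}{\pi}\int G_{0}\,\sigma$ as $\epsilon\to0$. For $Q=0$ this is \eqref{main} again, whatever $w$ and whatever the additive constant in $G_{0}$. The purely local anomaly is recovered with a cutoff tied to a fixed origin, such as $\chi(\eta x)$, at the price of translation invariance.

A second background $E_{-}$ on the ``$-$'' branch is easily included. The difference of the $++$ and $+-$ propagators is the retarded function $\frac12\theta(u)\theta(v)J_{0}(\xi)$. If $E-E_{-}$ has $Q=0$, the same steps give
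\begin{equation}
{\cal A}[E,E_{-}]={\cal A}[E-E_{-}]+\frac{e}{\pi}\big[E_{-}(u,v)-E_{-}(u,-\infty)-E_{-}(-\infty,v)+E_{-}(-\infty,-\infty)\big].\label{branches}
\end{equation}
For $E_{-}=E$, which describes an ordinary expectation value, the temperature drops out. This agrees with the vanishing of the thermal retarded amplitudes \cite{df0,df2}.

We turn to the higher point functions, for which we work directly with the fermions at $g=0$. It is enough to treat the right movers, with density $\rho(u)=\psi_{R}^{\dagger}\psi_{R}$. They couple to $A_{v}=\frac12(A_{0}+A_{1})$ and acquire along a light ray the phase $\alpha(u)=e\int dv\,A_{v}$, which obeys $\alpha'=\frac e2\int dv\,E$. The commutator $[\rho(u),\rho(u')]=\frac{i}{2\pi}\delta'(u-u')$ is a $c$-number. Time ordering therefore affects only the quadratic part of $\ln Z$, and the remaining terms are
\begin{equation}
\sum_{N\ge3}\frac{(-i)^{N}}{N!}\int\prod_{j=1}^{N}du_{j}\,\alpha(u_{j})\;W_{N}(u_{1},\dots,u_{N}),\qquad W_{N}=\langle\rho(u_{1})\cdots\rho(u_{N})\rangle_{\rm conn}.\label{cumulants}
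\end{equation}
For the same reason $W_{N}$ is completely symmetric when $N\ge3$. The KMS condition states that moving the first operator to the last place multiplies the Fourier transform $\tilde W_{N}$ by $e^{-\beta k_{1}}$. Together with the symmetry this gives $(1-e^{-\beta k_{j}})\tilde W_{N}=0$ for every $j$. (At $T=0$, positivity of the energy gives $k_{j}\ge0$ for every $j$, while $\sum_{j}k_{j}=0$.) Hence $\tilde W_{N}$ is supported at the origin and $W_{N}$ is a polynomial. At separated points, however, $W_{N}$ is a sum of closed loops of propagators $T/(2i\sinh\pi Tu)$, and it tends to zero when the points move apart. Therefore $W_{N}=0$ for all $N\ge3$, contact terms included. A chemical potential changes nothing, since $\rho$ is neutral. This cancellation of loops is well known in the theory of one dimensional conductors \cite{dl,ggm}, and it justifies our use of \eqref{boson}.

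It remains to explain the nonzero coefficients $C_{2n}=\sum_{j=1}^{n}(2j-1)^{-1}$ of \cite{df1,df2}. As a function of $v$ and of the momentum $k$ conjugate to $u$, the fermion propagator is $\frac12[{\rm sgn}(v-v')+h(k)]$. In momentum space the first term is a principal value and the second a delta function. Das and Frenkel had themselves noted in \cite{df0} that products of principal values give terms missed in \cite{dasilva}. They also noted that, in the hard thermal loop limit, each $k$ contributes to $\ln Z$ the $0+1$ dimensional expression $\ln[\cos\frac\alpha2+ih(k)\sin\frac\alpha2]$. Let us subtract the value at $T=0$, combine $k$ with $-k$, and use $\int_{0}^{\infty}dy\,(1-\tanh^{2n}y)=C_{2n}$. With $\tau=\tan(\alpha/2)$, the thermal part of $\ln Z$ per unit length in $u$ becomes
\begin{equation}
\int_{0}^{\infty}\frac{dk}{2\pi}\,\ln\frac{1+\tau^{2}h^{2}(k)}{1+\tau^{2}}=\frac{T}{\pi}\sum_{n\ge1}\frac{(-1)^{n}}{n}\,C_{2n}\,\tau^{2n}=-\frac{T}{\pi}\arctan^{2}\tau .\label{htl}
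\end{equation}
The last equality follows on differentiating and multiplying the series of $\arctan\tau$ and $(1+\tau^{2})^{-1}$. Keeping only the delta function part of every propagator amounts to replacing $\tau$ by $\alpha/2$, and \eqref{htl} then yields the series of \cite{df1}. With the full $\tau$, the power series collapses to the single term $-T\alpha^{2}/4\pi$, the known Gaussian result \cite{ggm}. At fourth order, for example, $\tau^{2}$ contains $\alpha^{4}/24$ while $-\frac12C_{4}\tau^{4}$ contains $-\alpha^{4}/24$. The principal value terms thus cancel each of the higher point anomalies of \cite{df1}, and with them the nonlinear part of the sum found in \cite{df2}.

Higher point infrared anomalies do exist, and they characterize the departure from equilibrium. Let the modes of the right movers be independently occupied with probability $n(k)$, where $\delta n(k)=n(k)-\theta(-k)$ decreases exponentially at large $|k|$. Equation \eqref{cumulants} remains valid, and it is known that such states generally have a non-Gaussian action \cite{ggm}. We use the translation invariant cutoff introduced above. That is, at the point $(u,v)$ we evaluate $\partial_{u}\phi=\rho$ with the phase determined by $\partial_{u'}\alpha_{\epsilon}=\frac e2\int dv'\,w(\epsilon(v'-v))E(u',v')$, with $w$ even, and we compute the anomaly as $\Box\phi=4\partial_{v}\rho$.

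Take $eE=2\zeta'(u)\,b(v)$, where $\zeta$ and $b'$ decrease rapidly, $b$ is odd and $b(\pm\infty)=\pm1$. Then $\alpha_{\epsilon}=\zeta(u')\int dv'\,w(\epsilon(v'-v))\,b(v')$. The integral vanishes at $v=0$, and its derivative with respect to $v$ is $\int dv'\,w(\epsilon(v'-v))\,b'(v')\to2$. Thus $\alpha_{\epsilon}\to2v\,\zeta(u')$, and the $N$ point function contributes the finite anomaly
\begin{equation}
{\cal A}^{(N)}(x)=\frac{8(-i)^{N-1}(2v)^{N-2}}{(N-2)!}\int\prod_{j=2}^{N}du_{j}\,\zeta(u_{j})\;W_{N}(u,u_{2},\dots,u_{N}).\label{higher}
\end{equation}
For $N=2$, with the symmetrized thermal correlator $L''/4\pi^{2}$, this reproduces the last line of \eqref{main}. Since $W_{N}$ is symmetric, \eqref{higher} vanishes for all $\zeta$ only if $W_{N}=0$. We now prove that $W_{3}=W_{4}=0$ forces $n$ to be a Fermi-Dirac distribution.

At separated points $W_{N}$ is proportional to the sum of all closed loops formed from $S_{ij}=S(u_{i}-u_{j})$, where
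\begin{equation}
S(u)=2\pi i\,\langle\psi_{R}(u)\psi_{R}^{\dagger}(0)\rangle=\frac1u-i\int dk\,\delta n(k)\,e^{-iku},\qquad S(-u)=-S(u)^{*}.
\end{equation}
Apart from its pole at $u=0$, $S$ is analytic near the real axis. Shifting the distribution by $\mu=\int dk\,\delta n$ multiplies $S$ by $e^{i\mu u}$ and leaves every loop unchanged, so we may assume $S=1/u+O(u)$. The condition $W_{3}=0$ reads $S_{12}S_{23}S_{31}+S_{13}S_{32}S_{21}=0$. It says that $R(u)=-S(u)/S(-u)$ satisfies $R(u+u')=R(u)R(u')$ near the origin. As $R(0)=1$ and $R'(0)=0$, we get $R=1$, so $S$ is odd and real. The six loops in $W_{4}$ are then equal in pairs, and $W_{4}=0$ becomes
\begin{equation}
S_{12}S_{23}S_{34}S_{41}+S_{12}S_{24}S_{43}S_{31}+S_{13}S_{32}S_{24}S_{41}=0 .
\end{equation}
Introduce the odd function $F=1/S=u+O(u^{3})$ and multiply by $\prod_{i<j}F_{ij}$. The result is a classical functional equation,
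\begin{equation}
F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}=0 .
\end{equation}
Its derivative with respect to $u_{3}$ at $u_{3}=u_{4}=0$ gives $F(u_{1}-u_{2})=F(u_{1})F'(u_{2})-F'(u_{1})F(u_{2})$. Two derivatives with respect to $u_{2}$ at $u_{2}=0$ then give $F''=\kappa F$, with $\kappa=F'''(0)$ real. If $\kappa<0$, analytic continuation would produce a pole of $S$ at the real point $u=\pi/\sqrt{-\kappa}$, which is excluded. Hence $\kappa=\pi^{2}T^{2}$ for some $T\ge0$, and $S=\pi T/\sinh\pi Tu$. Inverting the Fourier transform and undoing the shift, we find $n(k)=(e^{(k-\mu)/T}+1)^{-1}$. In this class of states, therefore, the infrared anomaly is linear in the field if and only if the distribution is thermal. Any other distribution produces an anomaly already in the three point or the four point function.

Finally, consider a massless Dirac fermion in thermal equilibrium in $3+1$ dimensions, coupled to background fields only, with the two transverse directions forming a torus. Let there be an electric field $E(t,z)$ and a static magnetic field $B(x_{\perp})$, both along $z$. The profile of $B$ is arbitrary, and we denote its total flux by $\Phi$. We use the reduction to transverse zero modes familiar from the ordinary anomaly \cite{nn}. The Weyl fermion of chirality $\lambda=\pm1$ has the Hamiltonian
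\begin{equation}
H_{\lambda}=\lambda\left(\sigma_{3}\Pi_{3}+D\right)+eA_{0},\qquad D=\sigma_{1}\Pi_{1}+\sigma_{2}\Pi_{2},\qquad \boldsymbol{\Pi}=-i\nabla-e{\bf A}.
\end{equation}
Here $D$ acts only on $x_{\perp}$ and on the spin, and it anticommutes with $\sigma_{3}$. The density and the longitudinal current are represented by the matrices $1$ and $\lambda\sigma_{3}$. Once they are integrated over the torus, they do not mix the eigenspaces of $D^{2}$, and neither does $H_{\lambda}$.

On an eigenspace with $D^{2}>0$, the operator $U=i\sigma_{3}D/|D|$ is unitary and anticommutes with both $\sigma_{3}$ and $D$. It is independent of $t$, $z$ and $E$. It maps $H_{+}$ to $H_{-}$, and it maps the thermal state, the density and the longitudinal current of one chirality to those of the other. With the same gauge invariant ultraviolet regularization for both chiralities, these modes therefore cancel in the axial current, at every temperature and to all orders in the fields.

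Each zero mode of $D$ gives one massless Dirac fermion in $1+1$ dimensions. If the mode has $\sigma_{3}=1$, the chirality $\lambda=1$ moves to the right, and the axial currents in four and in two dimensions coincide. If it has $\sigma_{3}=-1$, they are opposite. Every amplitude of the integrated axial current is thus the two dimensional amplitude multiplied by the difference of the numbers of these two kinds of zero modes. By the index theorem \cite{index} this difference is ${\rm ind}\,D=e\Phi/2\pi$. The transverse part of the divergence integrates to zero on the torus. With the translation invariant infrared cutoff, and for any $E$ in our class with $Q=0$, we conclude that
\begin{equation}
\int d^{2}x_{\perp}\,\partial_{\mu}\langle J_{5}^{\mu}\rangle_{+}=({\rm ind}\,D)\,{\cal A}(t,z)=\frac{e\Phi}{2\pi}\,{\cal A}(t,z),\label{fourd}
\end{equation}
with ${\cal A}$ given by \eqref{main}. For a uniform magnetic field and the pulse of \eqref{example}, the divergence per unit transverse area is
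\begin{equation}
\frac{e^{2}B}{2\pi^{2}}\left[E-iE_{1}T\coth\pi T(t-z)\right].
\end{equation}
The first term is the Adler-Bell-Jackiw anomaly. The second is a temperature dependent infrared anomaly in $3+1$ dimensions, of the kind conjectured in \cite{df1}, and it appears already at one loop.

These results also bear on the two questions with which \cite{df1} closes, concerning the index theorem and higher loops. Equation \eqref{fourd} shows that, although the infrared anomaly varies continuously with $T$, it depends on the magnetic field only through an integer index. As for higher loops in two dimensions, photon lines inside a fermion loop give nothing, as argued in \cite{df2}. Chains of loops joined by photon lines do contribute, and they are summed in \eqref{exactm}. At weak coupling they reduce to \eqref{main} when $Q=0$ and grow as $T/g$ when $Q\neq0$. In four dimensions we have not quantized the photon, and we have not treated electric fields that vary in the transverse directions. Whether \eqref{fourd} is modified in those cases remains open.

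\end{document}
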